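# Class numbers of tori and Galois orbits of special points, without Tamagawa numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ullmo–Yafaev and Tsimerman proved that the class number of a torus times its regulator grows like a power of the discriminant of its splitting field. Their proofs use Shyr's class number formula, Ono's theorem on Tamagawa numbers and Tate–Nakayama duality. We deduce the bound from the ordinary Brauer–Siegel theorem by one index computation with finite modules. We then give short proofs of the two Ullmo–Yafaev lower bounds for Galois orbits of special points.

## 1. Results

Let $T$ be a torus of dimension $d$ over $\mathbb Q$, with splitting field $L\subset\mathbb C$. Put $G=\mathrm{Gal}(L/\mathbb Q)$ and $n=|G|$. Let $D_L$ be the absolute discriminant of $L$, and $\omega$ the number of its prime factors. Let $Y$ be the cocharacter lattice of $T$, and $f_T$ its Artin conductor.

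By Jordan's theorem, $\mathrm{GL}_d(\mathbb Z)$ has finitely many conjugacy classes of finite subgroups. So $n\le n(d)$, and for each $G$ there are finitely many $G$-lattices of rank $d$.

Let $K_T^{\max}$ be the maximal compact subgroup of $T(\mathbb A_f)$. Put
$$\mathrm{Cl}_T=T(\mathbb A_f)/T(\mathbb Q)K_T^{\max},\qquad h_T=|\mathrm{Cl}_T|,\qquad U_T=T(\mathbb Q)\cap K_T^{\max}.$$
Let $\Lambda_T=\mathrm{Hom}(X^*_{\mathbb R}/X^*_{\mathbb Q},\mathbb Z)$, where $X^*_k$ denotes the characters of $T$ defined over $k$. The map $u\mapsto(\chi\mapsto\log|\chi(u)|)$ sends $U_T$ onto a lattice in $\Lambda_T\otimes\mathbb R$. Its covolume relative to $\Lambda_T$ is the regulator $R_T$. In particular, $R_T=1$ if $T(\mathbb R)$ is compact.

**Theorem 1.** *For every $\varepsilon>0$,*
$$h_TR_T\ \gg_{d,\varepsilon}\ f_T^{1/2}D_L^{-\varepsilon}\ \ge\ D_L^{1/n-\varepsilon}.$$

Ullmo and Yafaev [UY, Théorème 2.3] assert that $h_TR_T\gg_{d,\varepsilon}B(d)^{\omega}D_L^{\lambda(d)/2-\varepsilon}$ for some positive $B(d)$ and $\lambda(d)$. Theorem 1 gives this with $B(d)=1$ and $\lambda(d)=2/n(d)$. The numerical formula they propose for $\lambda(d)$ needs correction; see §5.

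Now fix a Shimura datum $(\mathbf G,X)$ and a compact open subgroup $K\subset\mathbf G(\mathbb A_f)$. Let $x=[h,1]\in\mathrm{Sh}_K(\mathbf G,X)$ be a special point, with Mumford–Tate torus $T$ and Hodge cocharacter $\mu\in Y$. The reciprocity morphism $r:\mathrm{Res}_{L/\mathbb Q}\mathbb G_m\to T$ is given on cocharacters by $\mathbb Z[G]\to Y$, $1\mapsto\mu$.

Put $K_T=K\cap T(\mathbb A_f)$. Let $i(T)$ count the primes $p$ at which the projection of $K_T$ to $T(\mathbb Q_p)$ is not maximal compact. Write $O(x)=\mathrm{Gal}(\overline{\mathbb Q}/L)\cdot x$.

**Theorem 2.** *There is $B>0$ such that the following hold. The number $B$ and the implied constants depend on $(\mathbf G,X,K)$ but not on $x$.*

*(a) If $\ker r$ is connected, then*
$$|O(x)|\gg_\varepsilon B^{i(T)}\,[K_T^{\max}:K_T]\,f_T^{1/2}D_L^{-\varepsilon}.$$

*(b) If GRH holds for CM fields, then for every $x$,*
$$|O(x)|\gg B^{i(T)}\,[K_T^{\max}:K_T]\,D_L^{1/(2n^2)}.$$

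Part (a) is the discriminant bound of [UY, Corollaire 5.4], with the same correction. Part (b) is [UY, Théorème 6.1], with an explicit exponent.

### Previous proofs

Theorem 1 is due independently to Ullmo–Yafaev [UY] and Tsimerman [Ts]. Both start from Shyr's formula [Sh], which rests on Tamagawa measures. Both bound the Tamagawa number using Ono's theorem [O2] and Tate–Nakayama duality. To estimate the remaining quasi-discriminant, [UY] uses Néron models and work of Gross and Gan. The shorter proof in [Ts] uses Shyr's isogeny formula.

The known proofs of Theorem 2(a) need a further theorem on cokernels of maps between class groups of tori ([CU], or [Ts, §5]). The proof of (b) in [UY] combines multiplicative relations among small split primes, following [AD], with lemmas from two earlier papers. Tsimerman [Ts] proved a bound of this kind for $\mathcal A_g$.

An unconditional bound $|O(x)|\gg([K_T^{\max}:K_T]D_L)^\delta$ is now known by much deeper methods [BSY, PST], which use Theorem 1 as an input. A recent preprint [Liu] announces GRH for CM fields. We use none of these results.

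### What is new

We replace $h_T$ by the order of the group of *norms* in $Y\otimes\mathrm{Cl}_L$. This order is an immediate lower bound for $h_T$. Proposition 3 shows by linear algebra that it is almost invariant under isogeny.

This removes Tamagawa measures, the formulas of Shyr and Ono, Tate–Nakayama duality, Néron models and Artin $L$-functions. Since we count norms, Theorem 2(a) needs no cokernel theorem either.

The other steps use known ideas, and are proved below.

- The reduction to number fields by Artin induction is Ono's [O1].
- Lemma 4 is Chevalley's ambiguous class argument.
- Proposition 3 is a quantitative relative of classical facts on projective and cohomologically trivial modules; see [Sw] and [Ca, §2].
- Lemma 6 follows ideas of [UY2].
- In Theorem 2(b), we use the familiar fact that small split primes give distinct classes [AD, EV]. Here it follows directly from Hilbert's formula for the different.

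### Classical inputs

Besides basic algebraic number theory and group cohomology, Theorem 1 uses three textbook results.

- **(BS)** *Brauer–Siegel.* For number fields $E$ of bounded degree, $D_E^{1/2-\varepsilon}\ll_\varepsilon h_ER_E\ll_\varepsilon D_E^{1/2+\varepsilon}$ [La, Ch. XVI].
- **(N)** *The norm index inequality.* For $L/E$ Galois, $[\mathrm{Cl}_E:N_{L/E}\mathrm{Cl}_L]\le[L:E]$ [La, Ch. VIII]. Indeed, completely split primes are norms and have density $1/[L:E]$, while primes are equidistributed in $\mathrm{Cl}_E$.
- **(A)** *Artin induction.* The character of a $\mathbb Q[G]$-module is a rational combination of characters of modules $\mathbb Q[G/H]$ with $H$ cyclic [S1, §13.1].

## 2. An index computation

In this section $G$ is any finite group, and $N_H=\sum_{g\in H}g$ for $H\le G$. Tensor products are over $\mathbb Z$, with diagonal action. Two $G$-lattices are *isogenous* if they become isomorphic over $\mathbb Q$. For a finite $G$-module $A$ and a $G$-lattice $Y$, put
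$$c_A(Y)=|N_G(Y\otimes A)|,\qquad e(A)=\max_{H\le G}\,[A^H:N_HA].$$

**Proposition 3.** *Let $Y$ and $Y'$ be isogenous $G$-lattices. There is $\kappa=\kappa(G,Y,Y')$ such that, for every finite $G$-module $A$,*
$$c_A(Y')\le e(A)^\kappa\,c_A(Y).$$

*Proof.* Embed $Y'$ in $Y$. By inserting intermediate lattices, we may assume that $Q=Y/Y'$ is a simple $\mathbb F_p[G]$-module for some prime $p$.

Write $A=F/S$ with $F=\mathbb Z[G]^k$. For every $G$-module $M$, the module $M\otimes F$ is induced from the trivial subgroup. Thus $N_G(M\otimes F)=(M\otimes F)^G\cong M^k$, naturally in $M$. It follows that
$$c_A(Y)=[(Y\otimes F)^G:(Y\otimes S)^G].$$
Computing the index of $(Y'\otimes S)^G$ in $(Y\otimes F)^G$ in two ways gives
$$\frac{c_A(Y')}{c_A(Y)}=\frac{[(Y\otimes S)^G:(Y'\otimes S)^G]}{|Q|^k}\le\frac{|(Q\otimes S)^G|}{|Q|^k}.\tag{1}$$

For $H\le G$ and a finite $\mathbb F_p[H]$-module $W$, define
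$$\theta_H(W)=\dim(W\otimes S)^H-\dim(W\otimes F)^H.$$
The second dimension is $k[G:H]\dim W$. The right side of (1) is $p^{\theta_G(Q)}$. So, with $s=\log_p e(A)$, we must show that $\theta_G(Q)\le\kappa s$.

Let $P$ be a Sylow $p$-subgroup of $G$. We make three observations.

**(i)** *The functions $\theta_G$, $\theta_P$ and $\theta_P-\theta_G$ are subadditive on short exact sequences.*

For the first two, this holds because taking invariants is left exact. For the third, averaging over $G/P$ gives a natural splitting $M^P=M^G\oplus M^0$ on $\mathbb F_p[G]$-modules. Hence $M\mapsto M^0$ is also left exact.

**(ii)** *If $W$ is a projective $\mathbb F_p[G]$-module, then $\theta_H(W)=0$.*

The functor $M\mapsto(W\otimes M)^H$ is exact on $\mathbb F_p[G]$-modules, since this holds for free $W$. Moreover, $S/pS$ and $F/pF$ have the same composition factors, by the exact sequences
$$0\to A[p]\to S/pS\to F/pF\to A/pA\to0,$$
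$$0\to A[p]\to A\xrightarrow{\,p\,}A\to A/pA\to0.$$

**(iii)** *For every $W$, we have $\theta_P(W)\le s\dim W$.*

The only simple $\mathbb F_p[P]$-module is $\mathbb F_p$, so by (i) we may take $W=\mathbb F_p$. The sequence
$$0\to S^P/pS^P\to(S/pS)^P\to H^1(P,S)$$
is exact, and $S^P$ has rank $k[G:P]$. Also $H^1(P,S)\cong A^P/N_PA$, because $F^P=N_PF$ and $H^1(P,F)=0$. This group has order at most $p^s$, which proves (iii).

Now let $W$ be a projective $\mathbb F_p[G]$-module with composition factors $Q_1,\dots,Q_t$. Apply (i) and (ii) to $\theta_G$ and to $\theta_P-\theta_G$, and then apply (iii):
$$0\le\sum_j\theta_G(Q_j)\le\sum_j\theta_P(Q_j)\le s\dim W.$$
In the Grothendieck group of finite $\mathbb F_p[G]$-modules, $[Q]$ is a rational combination $\sum a_W[W]$ of classes of projectives. Therefore
$$|\theta_G(Q)|\le s\sum|a_W|\dim W.\tag{2}$$
The last sum does not depend on $A$. ∎

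The expression for $[Q]$ is the invertibility of the Cartan matrix over $\mathbb Q$ [S1, §16.1]. It also follows quickly from (A). Reduction modulo $p$ expresses $[\mathbb F_p]$ as a rational combination of the $[\mathbb F_p[G/H]]$ with $H$ cyclic. If $H'$ is the prime-to-$p$ part of $H$, then $\mathbb F_p[G/H']$ is projective and has class $[H:H']\,[\mathbb F_p[G/H]]$. Now tensor with $Q$.

## 3. Proof of Theorem 1

Fix a finite group $G$ of order $n$. Let $L$ vary over Galois number fields equipped with an isomorphism $\mathrm{Gal}(L/\mathbb Q)\cong G$. Write $u\approx v$ if $D_L^{-\varepsilon}\ll u/v\ll D_L^\varepsilon$ for every $\varepsilon>0$. The constants may depend on $\varepsilon$, $G$ and the lattices involved, but not on $L$. By Jordan's theorem, this uniformity suffices.

Let $A=\mathrm{Cl}_L=\mathcal I/\mathcal P$, the group of fractional ideals modulo principal ones.

**Lemma 4.** *Let $H\le G$ and $E=L^H$. Then $|N_HA|\approx|A^H|\approx h_E$. In particular, $e(A)\approx1$.*

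*Proof.* The group $\mathcal O_L^\times$ is generated by $n$ elements. For $i=1,2$, the group $H^i(H,\mathcal O_L^\times)$ therefore has boundedly many generators. It is killed by $n$, so its order is bounded. Hilbert's Theorem 90 and the sequence $1\to\mathcal O_L^\times\to L^\times\to\mathcal P\to1$ give
$$\mathcal P^H/\mathcal P_E\cong H^1(H,\mathcal O_L^\times),\qquad H^1(H,\mathcal P)\hookrightarrow H^2(H,\mathcal O_L^\times).$$

Extension of ideals defines a map
$$j:\mathrm{Cl}_E=\mathcal I_E/\mathcal P_E\to\mathcal I^H/\mathcal P^H\hookrightarrow A^H.$$
Its kernel lies in $\mathcal P^H/\mathcal P_E$, so it is bounded. Its cokernel has order at most $[\mathcal I^H:\mathcal I_E]\,|H^1(H,\mathcal P)|$. The index here is the product of the ramification indices of the primes of $E$ in $L$, so it is at most $n^{n\omega}$.

Since $N_HA=j(N_{L/E}A)$, (N) now gives
$$h_E\ll|N_HA|\le|A^H|\ll n^{n\omega}h_E.$$
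Finally, $n^{n\omega}\ll_\varepsilon D_L^\varepsilon$. ∎

Every $G$-lattice $Y$, faithful or not, is the cocharacter lattice of a torus split by $L$. Write $R(Y)$ for its regulator and $f(Y)$ for its Artin conductor.

**Proposition 5.** *For every $G$-lattice $Y$, we have $c_A(Y)R(Y)\approx f(Y)^{1/2}$.*

*Proof.* Put $\varphi(Y)=c_A(Y)R(Y)f(Y)^{-1/2}$. This is multiplicative on direct sums.

If $Y$ and $Y'$ are isogenous, then $\varphi(Y)\approx\varphi(Y')$. Indeed, the conductors are equal, and $c_A(Y)\approx c_A(Y')$ by Lemma 4 and Proposition 3, applied in both directions. For the regulators, arrange that $mY\subset Y'\subset Y$. Both lattices in the definition of the regulator are functorial. So each lattice for $Y'$ lies between the corresponding lattice for $Y$ and $m$ times that lattice. With $d=\operatorname{rank}Y$, this gives
$$m^{-d}\le R(Y)/R(Y')\le m^d.\tag{3}$$

Next let $Y=\mathbb Z[G/H]$ and $E=L^H$. The torus is $\mathrm{Res}_{E/\mathbb Q}\mathbb G_m$, so $R(Y)=R_E$ and $f(Y)=D_E$ [S2, Ch. VI]. Taking the coefficient of the trivial coset identifies $N_G(Y\otimes A)$ with $N_HA$. Hence $\varphi(Y)\approx1$, by Lemma 4, (BS) and $D_E\le D_L$.

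For general $Y$, (A) gives an integer $a\ge1$ and permutation lattices $\Pi,\Pi'$ such that $Y^a\oplus\Pi$ is isogenous to $\Pi'$. Thus $\varphi(Y)^a\approx1$. ∎

Now let $T$, $L$ and $Y$ be as in Theorem 1. Let $J$ be the group of finite idèles of $L$, so that
$$T(\mathbb A_f)=(Y\otimes J)^G,\qquad T(\mathbb Q)=(Y\otimes L^\times)^G.$$
The surjection $Y\otimes J\to Y\otimes A$ kills $T(\mathbb Q)$. It also kills the compact group $K_T^{\max}$, because it factors through the discrete torsion-free group $Y\otimes\mathcal I$. It maps norms onto norms. Therefore
$$h_T\ \ge\ \bigl|\text{image of }N_G(Y\otimes J)\text{ in }\mathrm{Cl}_T\bigr|\ \ge\ c_A(Y).\tag{4}$$
With Proposition 5, this proves the first inequality of Theorem 1.

For the second, put $V=Y\otimes\mathbb Q$, and let $G_i$ be the ramification groups at a prime above $p$. By [S2, Ch. VI],
$$v_p(f_T)=\sum_{i\ge0}\frac{|G_i|}{|G_0|}\dim(V/V^{G_i}),\qquad v_p(D_L)=\sum_{i\ge0}\frac{|G_i|}{|G_0|}\,n\Bigl(1-\frac1{|G_i|}\Bigr).$$
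Each $H\le G$ acts faithfully on $V$, hence on $V/V^H$. Since this space is rational, its dimension is at least $1$ if $|H|=2$, and at least $2$ if $|H|\ge3$. In all cases $\dim(V/V^H)\ge2(1-1/|H|)$. Hence $f_T\ge D_L^{2/n}$. ∎

## 4. Proof of Theorem 2

We use the following consequences of the definitions [Mi].

- The conjugates $g\mu$, for $g\in G$, span $Y\otimes\mathbb Q$.
- The weights of $\mu$ on $\mathrm{Lie}\,\mathbf G$ lie in $\{0,\pm1\}$, and the centralizer of $h$ in $\mathbf G^{\rm ad}(\mathbb R)$ is compact.
- $O(x)=\{[h,r(a)]:a\in J\}$, where $r(a)=N_G(\mu\otimes a)$.

Let $\bar r:\mathrm{Cl}_L\to\mathrm{Cl}_T$ be the map induced by $r$. In this section, "bounded" means bounded independently of $x$.

We may assume that $\mathbf G=T\mathbf G^{\rm der}$ and that $K=\prod K_p$ is neat. Indeed, $\mathbf G_1=T\mathbf G^{\rm der}$ does not depend on $h$, since all $h\in X$ have the same projection to $\mathbf G^{\rm ab}$. Fix a neat product subgroup $K_1$ that is open in $K\cap\mathbf G_1(\mathbb A_f)$. There are finitely many $\mathbf G_1(\mathbb R)$-orbits $X_1\subset X$, and the maps $\mathrm{Sh}_{K_1}(\mathbf G_1,X_1)\to\mathrm{Sh}_K(\mathbf G,X)$ are finite. The replacement preserves $T$, does not decrease $[K_T^{\max}:K_T]$, and changes $i(T)$ by a bounded amount.

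The index $m=[Y:\mathbb Z[G]\mu]$ is bounded. To see this, conjugate $T_{\mathbb C}$ into a fixed maximal torus of $\mathbf G_{\mathbb C}$. Each $g\mu$ lies in a Galois conjugate of the conjugacy class of $\mu$. So it lands in a fixed finite union of Weyl orbits, and $Y$ is the saturation of the span of these cocharacters.

We have $N_G(g\mu\otimes a)=r(g^{-1}a)$, and $N_G(t)=t^n$ for $t\in T(\mathbb A_f)$. Hence
$$r(J)\ \supset\ \{t^m:t\in N_G(Y\otimes J)\}\ \supset\ \{t^{mn}:t\in T(\mathbb A_f)\}.\tag{5}$$

**Lemma 6.** *There is $B>0$ such that $|O(x)|\gg B^{i(T)}[K_T^{\max}:K_T]\,|\mathrm{Im}\,\bar r|$.*

*Proof.* Suppose $[h,t]=[h,t']$ with $t,t'\in T(\mathbb A_f)$. Then $t=\gamma t'k$, where $k\in K$ and $\gamma\in\mathbf G(\mathbb Q)$ fixes $h$. So $\gamma$, and hence $k$, lies in the centralizer $\mathbf C$ of $T$.

The group $\mathbf C/T$ is a quotient of $\mathbf C\cap\mathbf G^{\rm der}$, so its real points are compact. The common image of $\gamma$ and $k^{-1}$ therefore generates a discrete, relatively compact subgroup of $(\mathbf C/T)(\mathbb A)$, and has finite order. Homomorphisms preserve neatness [Pi, §0.6], so this image is trivial. Thus $t/t'\in T(\mathbb Q)K_T$. This identifies $O(x)$ with the image of $r(J)$ in $T(\mathbb A_f)/T(\mathbb Q)K_T$.

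Put $\Theta=K_T^{\max}/K_T$, and let $\overline U$ be the image of $U_T$ in $\Theta$. The kernel of $T(\mathbb A_f)/T(\mathbb Q)K_T\to\mathrm{Cl}_T$ is $\Theta/\overline U$. Writing $\Theta^{mn}$ for the subgroup of $mn$-th powers, (5) gives
$$|O(x)|\ge|\mathrm{Im}\,\bar r|\cdot|\Theta^{mn}|\,/\,|\overline U|.$$

The order of $\overline U$ is bounded. Indeed, the image of $U_T$ in $\mathbf G^{\rm ad}(\mathbb A)$ is discrete and relatively compact. It is thus a finite subgroup of $\mathbf G^{\rm ad}(\mathbb Q)$, and has bounded order. The kernel lies in the maximal compact subgroup of $\mathbf Z(\mathbb A_f)$, where $\mathbf Z$ is the centre of $\mathbf G$. That fixed compact group meets $K$ in a subgroup of finite index.

Finally, $\Theta$ is a product of $i(T)$ nontrivial local factors. Each is a subquotient of $(\mathcal O_{L_w}^\times)^d$ for a finite place $w$. The abelian group $\mathcal O_{L_w}^\times$ is topologically generated by $n+1$ elements, so each factor is generated by $d(n+1)$ elements. Hence
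$$|\Theta^{mn}|\ge(mn)^{-d(n+1)\,i(T)}\,|\Theta|.$$
Since $m$, $n$ and $d$ are bounded, the lemma follows. ∎

It remains to bound $|\mathrm{Im}\,\bar r|$ from below.

### Proof of (a)

The kernel of $r$ is connected exactly when $m=1$. In that case (4) and (5) give $|\mathrm{Im}\,\bar r|\ge c_A(Y)$.

The torus $T$ is isogenous to $(T\cap\mathbf G^{\rm der})^0\times\mathbf G^{\rm ab}$. The first factor has compact real points, and the second is fixed. So $R_T$ is bounded, by (3) and Jordan's theorem. Proposition 5 now gives $|\mathrm{Im}\,\bar r|\gg_\varepsilon f_T^{1/2}D_L^{-\varepsilon}$. ∎

### Proof of (b)

Put $\mathrm{rd}(L)=D_L^{1/n}$. We show that $|\mathrm{Im}\,\bar r|\gg\mathrm{rd}(L)^{1/(2n)}$.

It suffices to treat adjoint $\mathbf G$. Indeed, let $T'$, $L'$ and $r'$ belong to the image of $h$ in $\mathbf G^{\rm ad}$. The composite of $r$ with $T\to T'$ is $r'\circ N_{L/L'}$, so $|\mathrm{Im}\,\bar r|\ge|\mathrm{Im}\,\bar r'|/n$ by (N). Also $L=L'L_0$, where $L_0$ is the fixed splitting field of $\mathbf G^{\rm ab}$. Hence $\mathrm{rd}(L)\le\mathrm{rd}(L')\,\mathrm{rd}(L_0)$.

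So let $\mathbf G$ be adjoint and $T\ne1$. Then $T(\mathbb R)$ is compact. Complex conjugation acts on $Y$ by $-1$, so $L$ is a CM field. Let $\Phi$ be the set of weights of $T$ on $\mathrm{Lie}\,\mathbf G$. It is $G$-stable and generates the character lattice. Moreover, $\langle\chi,g\mu\rangle\in\{0,\pm1\}$ for all $\chi\in\Phi$ and $g\in G$.

Let $p\ne q$ be primes that split completely in $L$. Suppose that $\bar r(\mathfrak p)=\bar r(\mathfrak q)$ for primes $\mathfrak p\mid p$ and $\mathfrak q\mid q$. Then there is $t\in T(\mathbb Q)$ such that, for every character $\chi$,
$$\chi(t)\,\mathcal O_L=\prod_{g\in G}(g\mathfrak p/g\mathfrak q)^{\langle\chi,g\mu\rangle}.$$
The valuations at the distinct primes $g\mathfrak p$ determine $\chi$, so $\chi\mapsto\chi(t)$ is injective. For $\chi\in\Phi$, the number $\alpha_\chi=pq\,\chi(t)$ is an algebraic integer. It satisfies $g\alpha_\chi=\alpha_{g\chi}$ and $|\alpha_\chi|=pq$.

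For each $g\ne1$, choose $\chi\in\Phi$ with $g\chi\ne\chi$, and put $\beta_g=g\alpha_\chi-\alpha_\chi\ne0$. If $g$ lies in the ramification group $G_i$ of a prime $\mathfrak l$, then $\mathfrak l^{i+1}$ divides $\beta_g$. By Hilbert's formula, the exponent of $\mathfrak l$ in the different is $\sum_{i\ge0}(|G_i|-1)$ [S2, Ch. IV]. So the different divides $\prod_{g\ne1}\beta_g$. Taking norms,
$$D_L\le(2pq)^{n(n-1)}.$$

Define $y>0$ by $(2y^2)^{n(n-1)}=D_L$. We have shown that distinct completely split primes $p\le y$ give distinct elements of $\mathrm{Im}\,\bar r$. Under GRH for $\zeta_L$, the effective Chebotarev theorem of Lagarias–Odlyzko [S3, Théorème 4] says that, for $y\ge2$, the number of these primes is
$$\tfrac1n\mathrm{Li}(y)+O\bigl(y^{1/2}\log(D_Ly)\bigr).$$
For large $D_L$ this is $\gg y/\log y\gg D_L^{1/(2n^2)}$. For bounded $D_L$ there is nothing to prove. ∎

## 5. Sharpness

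**The conductor bound is sharp.** The same proof recovers Tsimerman's two-sided estimate $h_TR_T\approx f_T^{1/2}$. The kernel of $\mathrm{Cl}_T\to(Y\otimes A)^G$ embeds in $H^1(G,Y\otimes\mathcal O_L^\times)$, which is bounded. The group
$$(Y\otimes A)^G/N_G(Y\otimes A)\cong H^1(G,Y\otimes S)$$
is killed by $n$. Its $p$-rank is $\theta_G(Y/pY)$, which is $O(\log e(A))$ by (i) and (2). Hence $h_T\approx c_A(Y)$.

**The exponent $1/n$ is attained.** There are infinitely many cubic fields $E$ whose discriminant is a fundamental discriminant [DH]. For $T=\mathrm{Res}_{E/\mathbb Q}\mathbb G_m$ we then have $d=3$, $n=6$ and $D_L=D_E^3$. By (BS), $h_TR_T=D_L^{1/6+o(1)}$.

This example also shows that the value $\lambda(3)=2/5$, given after Théorème 2.3 in the arXiv version of [UY], is too large. Their Lemme 3.5 takes the exponent in $D_L$ of a tame prime with ramification index $e$ to be $e-1$, whereas it is $n(e-1)/e$. The statement of Théorème 2.3 is unaffected, but the numerical exponents in their §5 inherit the slip. The conductor bounds that their argument does establish are those of Theorems 1 and 2(a).
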